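\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\shfE}{\mathscr{E}}
\newcommand{\shfF}{\mathscr{F}}
\newcommand{\opk}{\mathrm{op}K}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
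\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Chow groups of complete toric varieties]{Vanishing and realization of Chow groups on complete toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In every dimension $n\geq 3$, we construct a complete toric variety on which all cycles of dimensions $1,\ldots,n-2$ are torsion modulo rational equivalence, and which has no rational cohomology in degrees $1,\ldots,n-1$.  More generally, we show that any finite collection of rational cones can be subdivided and extended to a complete fan whose only Minkowski weights of dimensions $2,\ldots,n-1$ are the unavoidable ones.  As applications, we realize every sequence of positive integers, and every sequence of zeros and ones, as the ranks of the intermediate Chow groups of a complete toric variety, and we find all sequences that occur in dimension at most four.
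\end{abstract}

\maketitle

\section{Introduction}

Much of projective geometry rests on the fact that subvarieties have degrees.  If $L$ is an ample line bundle on a projective variety $X$, and $Z$ is a subvariety of dimension $k$, then
\[
  \int_X c_1(L)^k\cap [Z] >0 .
\]
Hence the Chow group $A_k(X)$ and the operational Chow cohomology group $A^k(X)$ are infinite for every $k$ between $0$ and $\dim X$.

For complete varieties that are not projective, curves need not have degrees.  Hironaka's smooth threefold contains an effective $1$-cycle that is algebraically equivalent to zero \cite[Appendix~B]{hartshorne}.  Eikelberg and Fulton found complete toric threefolds with trivial Picard group \cite{eikelberg}, \cite[pp.~25--26, 72]{fulton-tv}.  On these threefolds $A^1(X)=0$, and every curve is torsion in $A_1(X)$.  Our subject is the corresponding problem for cycles of higher dimension: which Chow groups of a complete variety can vanish, and which ranks can they have?

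For toric varieties, this is a problem about fans.  Fulton and Sturmfels identified $A^k(X)$, for a complete toric variety $X$ of dimension $n$, with the group of \emph{Minkowski weights} of dimension $n-k$ on its fan \cite{fs}; we recall the definition in \S\ref{ss.weights}.  The groups $A^k(X)$ and $A_k(X)$ have the same rank $r_k(X)$, the $k$th \emph{Chow Betti number}.  One always has $r_0=r_n=1$, and $r_{n-1}\geq 1$ because a complete fan has more than $n$ rays.  We call the remaining range, $1\leq k\leq n-2$, \emph{intermediate}.

When the fan is simplicial, the $r_k$ are its $h$-numbers, so they are positive and symmetric.  When $X$ is projective, they are positive and weakly increase up to the middle degree, by the hard Lefschetz theorem in intersection cohomology \cite{totaro,weber,be}.  Little seems to be known without these hypotheses.  In particular, we know of no published example of a complete toric variety with $r_k=0$ for some $k\geq 2$.  Here we determine exactly which Chow Betti numbers can vanish, in every dimension.

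\subsection*{Vanishing in intermediate dimensions}

Our first theorem says that all of the intermediate Chow Betti numbers can vanish at once.

\begin{theorem}\label{t.vanish}
For each $n\geq 3$, there is a complete toric variety $X$ of dimension $n$ such that $A^k(X)=0$ and $A_k(X)$ is finite, for $1\leq k\leq n-2$.

Furthermore, over the complex numbers, $X$ can be chosen so that
\[
  H^i(X,\QQ)=0 \qquad \text{for } 0<i<n .
\]
\end{theorem}

\noindent Thus, apart from points, divisors, and $X$ itself, every subvariety of $X$ has a positive multiple that is rationally equivalent to zero.

\begin{remark}
Schr\"oer constructed complete normal surfaces with trivial Picard group \cite{schroer}, and Fujino and Payne constructed smooth complete toric threefolds without nontrivial nef line bundles \cite{fp}.  Like the examples above, these concern the pairing between divisors and curves.  The ordinary Betti numbers and the Chow Betti numbers of a singular toric variety are not determined by the face poset of its fan \cite{mcconnell,fs}.  For further computations in dimension three, see \cite{kp}.
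\end{remark}

\subsection*{Chow Betti numbers}

Our second theorem shows that the inequalities which hold for projective varieties all disappear for complete ones.

\begin{theorem}\label{t.betti}
Let $n\geq 3$, and let $r_1,\ldots,r_{n-2}$ be nonnegative integers satisfying
\begin{equation}\label{e.condition}
  r_k\geq 2 \;\Longrightarrow\; r_{k+1}\geq 1, \qquad \text{for } 1\leq k\leq n-3 .
\end{equation}
Then there is a complete toric variety $X$ of dimension $n$ with $r_k(X)=r_k$ for $1\leq k\leq n-2$.  When $n\leq 4$, condition \eqref{e.condition} is also necessary.
\end{theorem}

\noindent The condition holds for all sequences of positive integers, and for all sequences of zeros and ones.  Therefore, the sets that occur as $\{k \mid A^k(X)=0\}\subseteq\{0,\ldots,n\}$ are precisely the subsets of $\{1,\ldots,n-2\}$.  For $n\geq 5$, we do not obtain the full list of possible ranks; see Remark~\ref{r.more}.

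\subsection*{Completions with no new weights}

Both theorems come from a general result on completing collections of cones.  Let $\cC$ be a finite set of rational polyhedral cones in $\RR^n$, which are allowed to contain lines and to overlap.  Assume that $\cC$ is closed under taking faces and intersections.  Let $T_m(\cC)$ be the group of $m$-dimensional tropical fan cycles supported on the union of the $m$-dimensional members of $\cC$.  If each member of $\cC$ is a union of cones of a fan $\Delta$, then every element of $T_m(\cC)$ is a Minkowski weight on $\Delta$.  We show that one can avoid having any others.

\begin{theorem}\label{t.main}
Let $n\geq 3$, and let $\cC$ be as above.  There is a complete fan $\Delta$ in $\RR^n$ such that each member of $\cC$ is a union of cones of $\Delta$, and
\[
  A^k(X(\Delta)) = T_{n-k}(\cC) \qquad \text{for } 1\leq k\leq n-2 .
\]
\end{theorem}

When $\cC$ is itself a fan, this has the following geometric form.

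\begin{corollary}\label{c.completion}
For any toric variety $U$ of dimension $n\geq 3$, there are a proper birational toric morphism $U'\to U$ and a toric completion $U'\subseteq X$ such that the composition
\[
  A_k(X)_\QQ \to A_k(U')_\QQ \to A_k(U)_\QQ
\]
is an isomorphism for $1\leq k\leq n-2$.
\end{corollary}

Refining a fan never removes a Minkowski weight, so the last step in constructing $\Delta$ is a coarsening.  We first build a polytope with so many simplices among its faces that a weight on it is controlled by a few constants.  Certain of its faces can be collapsed one at a time without losing projectivity.  These faces come in pairs, of two different thicknesses, and collapsing both members of a pair forces the corresponding constants to be zero.

\subsection*{Application to $K$-theory}

The Riemann--Roch theorem of Anderson, Gonzales, and Payne \cite{agp} transfers Theorem~\ref{t.vanish} to the operational $K$-theory ring $\opk^\circ(X)$ defined in \cite{ap}.

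\begin{corollary}\label{c.K}
Let $X$ be as in Theorem~\ref{t.vanish}.  The product of any two classes of rank zero in $\opk^\circ(X)_\QQ$ is zero, and a vector bundle of rank at most $n-2$ has the same class as the trivial bundle of that rank.  In particular,
\[
  \chi(\shfE\otimes\shfF) = f\cdot\chi(\shfE) + e\cdot\chi(\shfF) - ef
\]
for all vector bundles $\shfE$ and $\shfF$ on $X$, of arbitrary ranks $e$ and $f$.
\end{corollary}

\section{Background on Minkowski weights}

The ground field is algebraically closed, and is taken to be $\CC$ when singular cohomology is involved.  We use the lattice $\ZZ^n\subset\RR^n$, and identify $\RR^n$ with its dual by the standard inner product.  All cones and polytopes are rational, and the cones of a fan contain no lines.  For a polytope or cone $F$, we write $\lin F$ for the linear subspace parallel to its affine span.

\subsection{Weights on fans}\label{ss.weights}

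Let $\Gamma$ be a fan.  The group $A_k(X(\Gamma))$ is generated by the classes of the orbit closures $V(\sigma)$, for cones $\sigma$ of codimension $k$, subject to the relations
\begin{equation}\label{e.relations}
  \sum_{\sigma\supset\tau} \pair{u}{n_{\sigma,\tau}}\,[V(\sigma)] = 0 .
\end{equation}
Here $\tau$ has codimension $k+1$, the vector $u$ lies in $\tau^\perp\cap\ZZ^n$, and $n_{\sigma,\tau}$ is the primitive generator of $\sigma$ modulo $\lin\tau$.  A \emph{Minkowski weight} of dimension $n-k$ is a homomorphism $A_k(X(\Gamma))\to\ZZ$, regarded as a function on the cones of dimension $n-k$.  If $\Gamma$ is complete, then
\[
  A^k(X(\Gamma)) = \Hom(A_k(X(\Gamma)),\ZZ).
\]
See \cite{fmss,fs} for these facts.

Suppose $\Gamma'$ refines $\Gamma$, and let $\sigma'\in\Gamma'$.  If $\sigma'$ is contained in a cone $\sigma\in\Gamma$ of the same dimension, then $[V(\sigma')]$ pushes forward to $[V(\sigma)]$; otherwise it pushes forward to zero.  Dually, there is an injective pullback on weights of dimension $m$.  Its image consists of all weights supported on the $m$-dimensional cones of $\Gamma$, since \eqref{e.relations} forces such a weight to be constant on the pieces of each of these cones.

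Consequently, if $S$ is a finite union of $m$-dimensional cones, then the group of $m$-dimensional weights on a fan with support $S$ depends only on $S$.  This is the group of tropical fan cycles supported on $S$ that appears in the definition of $T_m(\cC)$.

\subsection{Weights on polytopes}\label{ss.polytopes}

Let $P\subset\RR^n$ be a polytope of dimension $n$.  We use outer normals, so the normal cone of a face consists of the $y$ for which $\pair{\,\cdot\,}{y}$ attains its maximum on all of that face.  Let $Y$ be the toric variety of the normal fan, and let $V_F\subseteq Y$ be the orbit closure corresponding to a face $F$.

Following McMullen \cite{mcmullen}, a \emph{$k$-weight} on $P$ is a real function $c$ on the $k$-dimensional faces such that, for each face $G$ of dimension $k+1$,
\begin{equation}\label{e.minkowski}
  \sum_{F} c(F)\, u_{F,G} = 0 .
\end{equation}
The sum is over the facets $F$ of $G$, and $u_{F,G}\in\lin G$ is the outer unit normal.

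Let $d(F)$ be the covolume of $\ZZ^n\cap\lin F$.  The primitive normal to $F$ in the lattice dual to $\ZZ^n\cap\lin G$ has length $d(F)/d(G)$.  Hence the rule $c(F)=d(F)\cdot\gamma([V_F])$ identifies homomorphisms $\gamma\colon A_k(Y)\to\RR$ with $k$-weights on $P$.

By Minkowski's theorem, the Euclidean volumes of the facets of any polytope $G$ satisfy \eqref{e.minkowski}.  (A point has volume $1$.)  When $G$ is a simplex, they give the only solution, up to scale.

\section{Polytopes adapted to a hyperplane arrangement}\label{s.polytopes}

Fix a finite set $E$ of nonzero rational vectors.  The hyperplanes $e^\perp$, for $e\in E$, divide $\RR^n$ into closed cones.  We call these cones and their faces \emph{cells}.  The zonotope $Z=\sum_{e\in E}[-e,e]$ has support function
\[
  z(y)=\sum_{e\in E}|\pair{e}{y}| .
\]
For a cell $s$, let $Z_s$ be the face of $Z$ that maximizes the points in the relative interior of $s$.  Then $\lin Z_s=s^\perp$, and $Z_s\subseteq Z_t$ if and only if $s\supseteq t$.

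Fix also a polytope $Q$ containing the origin in its interior, such that each cell is a union of cones of the normal fan $\Theta$ of $Q$.  Let $K$ be the simplicial complex of chains of nonzero cones of $\Theta$.  For a nonzero cell $s$, let $K_s$ be the subcomplex of chains contained in $s$.  It triangulates the intersection of $s$ with the unit sphere, which is a ball or a sphere of dimension $\dim s-1$.

We begin by realizing $K$ as the boundary of a polytope.  This is done by pulling barycenters, as in \cite{es}, but we need to know how the resulting normal fan meets $\Theta$.

\begin{lemma}\label{l.pull}
There are rational points $v_\tau$, indexed by the nonzero cones $\tau\in\Theta$, with the following properties.  For $y\neq 0$, let $A^0(y)$ be the set of $\tau$ for which $\pair{v_\tau}{y}$ is maximal.
\begin{enumerate}[(a)]
\item If $y$ is in the relative interior of $\sigma\in\Theta$, then $A^0(y)$ is a chain of faces of $\sigma$.

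\smallskip
\item Let $\tau_1\subset\cdots\subset\tau_d$ be a chain with $\dim\tau_i=i$.  Then $v_{\tau_1},\ldots,v_{\tau_d}$ restrict to a basis for the linear forms on $\lin\tau_d$, and this chain is equal to $A^0(y)$ for some $y$ in the relative interior of $\tau_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_Q$ be the support function of $Q$.  For $\tau\neq 0$, let $b_\tau$ be the average of the vertices of the face with normal cone $\tau$, and set $b_0=0$.  The function $g_\tau(y)=h_Q(y)-\pair{b_\tau}{y}$ is nonnegative, is linear on each cone of $\Theta$, and vanishes exactly on $\tau$.  Comparing values on the rays of $\Theta$, we find a constant $\kappa>0$ such that
\[
  g_{\tau\cap\tau'}\leq \kappa\,(g_\tau+g_{\tau'})
\]
for all $\tau$ and $\tau'$.  Choose a rational number $\delta$ with $0<\delta<1/(4\kappa+1)$, and set
\[
  v_\tau=(1+\delta^{\dim\tau})\,b_\tau .
\]

To prove (a), scale $y$ so that $h_Q(y)=1$.  Then $\pair{v_\tau}{y}=(1+\delta^{\dim\tau})(1-g_\tau(y))$.  This exceeds $1$ for $\tau=\sigma$, so $g_\tau(y)<\delta^{\dim\tau}$ for every $\tau\in A^0(y)$.  Suppose (a) fails.  Then there is some $\tau\in A^0(y)$ which either is not a face of $\tau'=\sigma$, or is incomparable with some $\tau'\in A^0(y)$.  Let $\rho=\tau\cap\tau'$ and $r=\dim\rho$.  In both cases, $\dim\tau>r$ and
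\[
  g_\rho(y)\leq 2\kappa\,\delta^{r+1}<1 .
\]
Since $g_0(y)=1$, the cone $\rho$ is nonzero.  But then
\[
  \pair{v_\rho}{y} \geq 1+\delta^r-4\kappa\,\delta^{r+1} > 1+\delta^{r+1}\geq \pair{v_\tau}{y},
\]
which contradicts the maximality of $\pair{v_\tau}{y}$.

For (b), put $\tau_0=0$.  The form $b_{\tau_i}-b_{\tau_{i-1}}$ vanishes on $\tau_{i-1}$ but not on $\tau_i$, which gives the first assertion.  We prove the second by induction on $d$.  For $d=1$, it follows from (a).  Suppose $y$ is in the relative interior of $\tau_{d-1}$, with $A^0(y)=\{\tau_1,\ldots,\tau_{d-1}\}$.  The forms $v_{\tau_1},\ldots,v_{\tau_{d-1}}$ agree on a plane $\Pi\subseteq\lin\tau_d$, and $\Pi$ meets $\lin\tau_{d-1}$ in the line through $y$.  The points of $\tau_d$ at which all of these forms are maximal make up a pointed cone in $\Pi$, which coincides with a half-plane near $y$.  So this cone is two-dimensional, and $y$ spans one of its rays.  Let $y'$ span the other.  Then $y'\notin\tau_{d-1}$ and $\tau_{d-1}\in A^0(y')$, so (a) puts $y'$ in the relative interior of $\tau_d$.  Since $y'$ is on the boundary of our cone, some further form must be maximal at $y'$.  By (a), it can only be $v_{\tau_d}$.
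\end{proof}

From now on, we identify the vertices of $K$ with the points $v_\tau$.  We thicken each of them to a small copy of $Z$.  Given a rational number $\eps>0$ and a function $\phi$ from the vertices of $K$ to $\{1,2,3\}$, set
\[
  P=\conv\Big(\bigcup_v \big(v+\eps\phi(v)Z\big)\Big).
\]
The support function of $P$ is $\max_v h_v$, where
\[
  h_v(y)=\pair{v}{y}+\eps\phi(v)z(y).
\]
Let $A(y)$ be the set of vertices $v$ for which $h_v(y)$ is maximal, and let
\[
  D_v=\{y\in\RR^n \mid v\in A(y)\}.
\]
For a nonzero cell $s$ and a nonempty simplex $A$ of $K_s$, let
\[
  F(A,s)=\conv\Big(\bigcup_{v\in A}\big(v+\eps\phi(v)Z_s\big)\Big),
\]
and let $A_s$ be the orthogonal projection of $F(A,s)$ to $\lin s$.

\begin{proposition}\label{p.faces}
If $\eps$ is sufficiently small, then the following statements hold.
\begin{enumerate}[(a)]
\item Let $y$ be a nonzero point of a cell $s$.  The union of the sets $A(y)$, over all choices of $\phi$, is a simplex of $K_s$.

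\smallskip
\item The set $D_v$ depends only on the values of $\phi$ at $v$ and at the neighbors of $v$ in $K$.

\smallskip
\item The proper faces of $P$ are the polytopes $F(A,s)$.  The relative interior of the normal cone of $F(A,s)$ consists of the $y$ in the relative interior of $s$ with $A(y)=A$.  One has $F(A,s)\subseteq F(B,t)$ if and only if $A\subseteq B$ and $s\supseteq t$.

\smallskip
\item The polytope $A_s$ is a simplex of dimension $\dim A$, and
\[
  \lin F(A,s)=\lin A_s\oplus s^\perp .
\]
In particular, $\dim F(A,s)=\dim A+\codim s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h^0(y)=\max_v\pair{v}{y}$.  If a set $B$ of vertices is not a simplex of $K_s$, then Lemma~\ref{l.pull}(a) shows that $\max_{v\in B}(h^0(y)-\pair{v}{y})$ is positive on the compact set of unit vectors in $s$.  On the other hand, $v\in A(y)$ implies $h^0(y)-\pair{v}{y}\leq 2\eps z(y)$, for any $\phi$.  This proves (a).

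For (b), suppose $\phi$ and $\phi'$ agree at $v$ and its neighbors, and let $y\neq 0$ lie in $D_v$ for $\phi$.  Let $u$ be a maximizer at $y$ for $\phi'$.  By (a), $u$ is equal or adjacent to $v$.  Hence the inequality $h_v(y)\geq h_u(y)$ holds for $\phi'$ as well, and $v$ is a maximizer for $\phi'$.

Now let $A$ be a simplex of $K_s$, and extend it to a maximal simplex $B$ of $K_s$.  By Lemma~\ref{l.pull}(b), the vertices of $B$ give a basis for the linear forms on $\lin s$, and $B=A^0(y_0)$ for some $y_0$ in the relative interior of $s$.  The functions $h_v$ are linear on $s$, and for small $\eps$, those with $v\in B$ still give a basis.  So we may prescribe their values to be $h^0(y_0)$ for $v\in A$, and slightly less for $v\in B\setminus A$.  The resulting point $y$ is close to $y_0$.  It therefore lies in the relative interior of $s$, and $A(y)=A$.  The vectors in $\lin s$ representing the forms $h_v$, for $v\in A$, have convex hull $A_s$.  Since they are independent and $\lin Z_s=s^\perp$, we obtain (d).

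Finally, let $y$ be in the relative interior of $s$, and let $q$ be a vertex of $Z$.  The point $v+\eps\phi(v)q$ lies on the face of $P$ that maximizes $y$ if and only if $v\in A(y)$ and $q\in Z_s$.  Thus this face is $F(A(y),s)$, and it determines the pair $(A(y),s)$, compatibly with inclusions.  By (a) and the previous paragraph, the pairs that occur are exactly those with $A\in K_s$.  This proves (c).
\end{proof}

We fix such an $\eps$, and conclude this section with two lemmas on the $k$-weights of $P$, for $1\leq k\leq n-2$.  A cell $t$ \emph{covers} $s$ if $s$ is a facet of $t$.  By the proposition, the facets of $F(B,s)$ are the faces $F(A,s)$, with $A$ a facet of $B$, and the faces $F(B,t)$, with $t$ covering $s$.

The first lemma propagates a weight from one simplex to the next.  For edge lengths, this is the classical argument that simplicial polytopes are indecomposable \cite{shephard}.

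\begin{lemma}\label{l.propagate}
Let $c$ be a $k$-weight on $P$, and let $s$ be a cell of codimension $j\leq k$.  Suppose $c$ vanishes on all $k$-faces $F(B,t)$ with $B\in K_s$ and $t$ covering $s$.  Then there is a constant $\lambda$ such that
\[
  c(F(A,s))=\lambda\cdot\vol(A_s)
\]
for every simplex $A\in K_s$ of dimension $k-j$.
\end{lemma}

\begin{proof}
Let $i=k-j$, and let $B\in K_s$ have dimension $i+1$.  By hypothesis, the relation \eqref{e.minkowski} for $G=F(B,s)$ involves only the facets $F(A,s)$.  By Proposition~\ref{p.faces}(d), their unit normals are those of the facets $A_s$ of the simplex $B_s$.  So the ratio $c(F(A,s))/\vol(A_s)$ is the same for all facets $A$ of $B$.

Since $k\leq n-2$, the complex $K_s$ is a triangulated ball or sphere of dimension $n-j-1\geq i+1$.  Any two of its $i$-simplices are therefore joined by a sequence in which consecutive terms lie in a common $(i+1)$-simplex.
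\end{proof}

\begin{lemma}\label{l.projection}
Let $L$ be the linear span of a cell of codimension $j\leq k$.  For a $k$-face $F=F(A,s)$, let $w_L(F)$ be the $(k-j)$-dimensional volume of the orthogonal projection of $F$ to $L$ if $s\subseteq L$, and zero otherwise.  Then $w_L$ is a $k$-weight.
\end{lemma}

\begin{proof}
Let $G=F(B,t)$ have dimension $k+1$.  If $t\not\subseteq L$, then $w_L$ vanishes on all facets of $G$.  Suppose $t\subseteq L$.  Since $L$ is a union of cells, the following conditions on a face $F(A,s)$ are equivalent: $s\subseteq L$; the face is the maximizer of some $y\in L$; and $\lin F(A,s)\supseteq L^\perp$.  Hence the facets of $G$ satisfying them are the preimages of the facets of the projection of $G$ to $L$, and they have the same unit normals.  So \eqref{e.minkowski} is Minkowski's relation for this projection.
\end{proof}

\section{Removing walls}\label{s.walls}

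Let $\cC$ be as in Theorem~\ref{t.main}.  We now specify the data $E$, $Q$, and $\phi$ of the previous section, and define $\Delta$ by removing walls from the normal fan $\Sigma$ of $P$.

\subsection{The arrangement}

Choose a finite set $E_0$ such that each member of $\cC$ is defined by inequalities $\pair{e}{y}\geq 0$ with $\pm e\in E_0$.  For each cell $s_0$ of $E_0$ of dimension at least two, add a vector $e$ such that $e^\perp$ meets the relative interior of $s_0$, but does not contain $s_0$.  Let $E$ be the resulting set.

For a cell $s$ of $E$, let $C(s)$ be the smallest member of $\cC\cup\{\RR^n\}$ that contains $s$.  It exists because $\cC$ is closed under intersections, and $s$ meets its relative interior because $\cC$ is closed under taking faces.  We call $s$ \emph{necessary} if $\dim s=\dim C(s)$, and \emph{auxiliary} otherwise.

\begin{lemma}\label{l.facet}
Every necessary cell $s$ of dimension at least two has a facet $t$ with $C(t)=C(s)$.
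\end{lemma}

\begin{proof}
Let $s_0$ be the smallest cell of $E_0$ containing $s$.  Any cell of $E$ that meets the relative interior of $s_0$ is contained in the same members of $\cC$ as $s_0$.  In particular, $s\subseteq s_0\subseteq C(s)$, so $\dim s=\dim s_0$.  Our choice of $E$ ensures that $s\neq s_0$, so some facet $t$ of $s$ meets the relative interior of $s_0$.
\end{proof}

\subsection{Marked simplices}

For each auxiliary cell $s$ of dimension at least two, choose two unit vectors $y_{s,1}$ and $y_{s,2}$ in its relative interior, with all of the chosen vectors distinct.  Let $Q$ be the zonotope of an arrangement that contains $E$ and cuts the unit sphere into pieces of small diameter.  For $a=1,2$, choose a cone of $\Theta$ that contains $y_{s,a}$, lies in $s$, and has the same dimension as $s$.  Let $M_{s,a}\in K_s$ be a maximal chain of nonzero faces of this cone.  We call the $M_{s,a}$ \emph{marked simplices}.

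Adjacent vertices of $K$ correspond to cones with nonzero intersection.  Hence, when the diameter is small enough, the following conditions hold.
\begin{enumerate}[(i)]
\smallskip
\item Each cone in the chain $M_{s,a}$ meets the relative interior of $s$.

\smallskip
\item Vertices of distinct marked simplices have distance at least three in the edge graph of $K$.
\smallskip
\end{enumerate}
For a vertex $v$ of $M_{s,a}$, set
\[
  \phi(v)=a \qquad\text{and}\qquad E_v=\{e\in E \mid e\in s^\perp,\ e\notin C(s)^\perp\}.
\]
For all other vertices, set $\phi(v)=3$ and $E_v=\emptyset$.  This determines the polytope $P$.

\subsection{The fan}

A \emph{piece} of $D_v$ is a set of the form
\[
  \{y\in D_v \mid \eta_e\pair{e}{y}\geq 0 \text{ for all } e\in E\setminus E_v\},
\]
for some choice of signs $\eta_e=\pm1$.  In other words, we cut $D_v$ along all of the hyperplanes except those indexed by $E_v$.

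\begin{proposition}\label{p.fan}
The pieces of the sets $D_v$ are convex cones.  Together with their faces, they form a complete fan $\Delta$, which is refined by $\Sigma$ and has the following properties.
\begin{enumerate}[(a)]
\item If $A$ is a face of $M_{s,a}$, then the normal cone of $F(A,s)$ is not contained in a cone of $\Delta$ of the same dimension.

\smallskip
\item Each member of $\cC$ is a union of cones of $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For any point $p$ of a polytope with support function $h$, the set $\{y\mid \pair{p}{y}=h(y)\}$ is a cone of the normal fan.  Apply this to $P$ and $p=v+\eps\phi(v)\sum_e\eta_e e$.  It shows that cutting the sets $D_v$ along \emph{all} of the hyperplanes gives cones of $\Sigma$, among which are all of its maximal cones.  In particular, the pieces of $D_v$ belong to $\Sigma$ when $v$ is unmarked.

Next fix a marked simplex $M=M_{s,a}$, and write $E_M$ for the set $E_v$ attached to its vertices.  Let $\phi'$ be equal to $a$ on $M$ and to $3$ on all other vertices.  Define
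\[
  h^M_v(y)=\pair{v}{y}+\eps\phi'(v)z(y)-\eps a\sum_{e\in E_M}|\pair{e}{y}| .
\]
The coefficient of $|\pair{e}{y}|$ in this expression is zero if $v\in M$ and $e\in E_M$, and is positive otherwise.  So $h^M_v$ is the support function of a zonotope centered at $v$, and $\max_v h^M_v$ is the support function of an $n$-dimensional polytope $P^M$.  The term we subtracted is independent of $v$, so $h_v^M$ is maximal exactly on the set $D_v$ defined by $\phi'$.  If $v$ lies in $M$ or is adjacent to $M$, then this is the same as the set $D_v$ defined by $\phi$, by (ii) and Proposition~\ref{p.faces}(b).  For all such $v$, the argument of the first paragraph shows that the pieces of $D_v$ are cones of the normal fan of $P^M$.

It follows that every piece is a rational polyhedral cone containing no line.  Suppose pieces of $D_u$ and $D_v$ have a nonzero point in common.  Then $u$ and $v$ are equal or adjacent.  If one of them lies in a marked simplex $M$, then both pieces belong to the normal fan of $P^M$.  Otherwise, both belong to $\Sigma$.  In either case, they meet along a common face.  Therefore $\Delta$ is a fan.  Each maximal cone of $\Sigma$ lies in a piece, so $\Delta$ is complete and is refined by $\Sigma$.

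For (a), let $y$ be in the relative interior of the normal cone of $F(A,s)$.  The face of $P^M$ that maximizes $y$ is the sum of $\conv(A)$ and a zonotope whose edges are parallel to the vectors $e\in E\setminus E_M$ lying in $s^\perp$.  These vectors all lie in $C(s)^\perp$.  Since $s$ is auxiliary, this face has dimension at most
\[
  \dim A+\codim C(s)<\dim A+\codim s=\dim F(A,s).
\]
Its normal cone contains $y$ in its relative interior, and is a face of a piece of $D_v$, for $v\in A$.  So it is the smallest cone of $\Delta$ containing $y$, and (a) follows.

For (b), let $y$ be a nonzero point of $C\in\cC$, and choose a piece $D$ of some $D_v$ with $y\in D$.  Let $\pair{e}{\,\cdot\,}\geq 0$ be one of the inequalities defining $C$.  We claim that $\pm e\notin E_v$.  We may assume that $v$ is a vertex of some $M_{s,a}$.  By Proposition~\ref{p.faces}(a) and (i), the smallest cell containing $y$ contains $s$.  This cell lies in $C$, so $C(s)\subseteq C$, and $e$ is nonnegative on $C(s)$.  If $e$ vanishes on $s$, then it vanishes at a relative interior point of $C(s)$, and hence on all of $C(s)$.  This proves the claim.

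Thus $e$ is either nonnegative or nonpositive on $D$.  In both cases, it is nonnegative on the smallest face of $D$ containing $y$.  This face is therefore a cone of $\Delta$ that contains $y$ and lies in $C$.
\end{proof}

\begin{example}\label{ex.lens}
When $\cC$ is empty, we take $E_0=\emptyset$ and $E=\{e\}$, where $e$ is the first standard basis vector.  The cells are two half-spaces $s_+$ and $s_-$, which are necessary, and the hyperplane $H=e^\perp$, which is auxiliary.  The boundary of $P$ consists of two simplicial caps, joined by a belt of truncated prisms over the simplices of the sphere $K_H$.  There are two marked simplices $M_1$ and $M_2$ in $K_H$, of dimension $n-2$.  The edges of $P$ parallel to $e$ have length $2\eps$ over $M_1$, length $4\eps$ over $M_2$, and length $6\eps$ elsewhere.  The morphism $X(\Sigma)\to X(\Delta)$ contracts the two divisors corresponding to the prisms over $M_1$ and $M_2$, in the direction of $e$.
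\end{example}

\section{Minkowski weights and Chow Betti numbers}\label{s.weights}

We keep the notation of \S\ref{s.walls}, and fix $k$ with $1\leq k\leq n-2$.

\begin{proposition}\label{p.vanish}
Let $c$ be a $k$-weight on $P$ that vanishes on every $k$-face $F(A,s)$ with $A$ contained in $M_{s,1}$ or $M_{s,2}$.  Then $c(F(A,s))=0$ unless $s$ is a necessary cell of codimension $k$.
\end{proposition}

\begin{proof}
Only cells of codimension $j\leq k$ give rise to $k$-faces, and we use induction on $j$.  So assume that $c$ vanishes on all $k$-faces $F(B,t)$ with $\codim t<j$.  By Lemma~\ref{l.propagate}, each cell $s$ of codimension $j$ has a constant $\lambda_s$ such that
\[
  c(F(A,s))=\lambda_s\cdot\vol(A_s)
\]
for all $A\in K_s$ of dimension $i=k-j$.  If $s$ is auxiliary, then taking $A$ to be a face of $M_{s,1}$ gives $\lambda_s=0$.

It remains to show that $\lambda_s=0$ when $s$ is necessary and $j<k$.  In this case $\dim s\geq 3$.  Let $L=\lin s$, and let $t$ be a facet of $s$ with $C(t)=C(s)$, as in Lemma~\ref{l.facet}.  Then $t$ is auxiliary and has dimension at least two, so it carries two marked simplices.  Exactly two cells contained in $L$ cover $t$, namely $s$ and a cell $s^-$ on the other side of $t$.  If $s'$ is any other cell covering $t$, then $C(s')$ contains both $s'$ and $C(t)$, so its dimension exceeds $\dim L=\dim s'$.  Hence $s'$ is auxiliary, and $\lambda_{s'}=0$.

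Consider the weight
\[
  c'=c-\lambda_s w_L,
\]
with $w_L$ as in Lemma~\ref{l.projection}.  Let $B\in K_t$ have dimension $i$.  Then $c'$ vanishes on $F(B,s)$, and on each $F(B,s')$ with $s'$ as above.  We claim that it also vanishes on $F(B,s^-)$.  Let $\nu$ be a nonzero vector in the line $L\cap t^\perp$, and take the inner product of $\nu$ with the relation \eqref{e.minkowski} for $c'$ and $G=F(B,t)$.  The facets $F(A,t)$ contribute nothing, since they are parallel to $\nu$.  The only remaining term is that of $F(B,s^-)$.  This facet is not parallel to $\nu$, because the $i$-simplex $B_{s^-}$ projects along $\nu$ onto the $i$-simplex $B_t$.  The claim follows.

We may now apply Lemma~\ref{l.propagate} to $c'$ and $t$.  It gives a constant $\mu$ such that
\begin{equation}\label{e.two-terms}
  c(F(A,t))=\lambda_s\cdot w_L(F(A,t))+\mu\cdot\vol(A_t)
\end{equation}
for all $A\in K_t$ of dimension $i-1$.  Take $A$ to be a face of $M_{t,a}$.  Since $\phi$ is constant on $A$, we have
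\[
  F(A,t)=\conv(A)+\eps a Z_t .
\]
The projection of $Z_t$ to $L$ is a segment parallel to $\nu$, of some length $\beta>0$.  Therefore $w_L(F(A,t))=\eps a\beta\cdot\vol(A_t)$.  The left side of \eqref{e.two-terms} is zero, by hypothesis, so
\[
  \lambda_s\,\eps a\beta+\mu=0 .
\]
This holds for both $a=1$ and $a=2$, and hence $\lambda_s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\Delta$ be the fan of Proposition~\ref{p.fan}.  By part (b) of that proposition, $T_{n-k}(\cC)$ is the group of those Minkowski weights on $\Delta$ that are supported on the $(n-k)$-dimensional members of $\cC$.

Let $\gamma$ be any Minkowski weight of dimension $n-k$ on $\Delta$.  Its pullback to $\Sigma$ has the same support, and corresponds to a $k$-weight $c$ on $P$.  By Proposition~\ref{p.fan}(a), $c$ satisfies the hypothesis of Proposition~\ref{p.vanish}.  So $\gamma$ is supported on necessary cells of codimension $k$.  Each such cell $s$ lies in $C(s)$, which is a member of $\cC$ of dimension $n-k$.
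\end{proof}

Taking $\cC$ to be empty gives $A^k(X)=0$ for all intermediate $k$.  The finitely generated group $A_k(X)$ then has trivial dual, so it is finite.  This proves the first assertion of Theorem~\ref{t.vanish}.

\begin{proof}[Proof of Corollary~\ref{c.completion}]
Apply Theorem~\ref{t.main} to the fan $\cC$ of $U$.  The cones of $\Delta$ contained in the support of $\cC$ form a refinement of $\cC$, which defines $U'$.  The dual of the map $A_k(X)\to A_k(U)$ is the inclusion of $T_{n-k}(\cC)$ in $A^k(X)$, and this is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.betti}]
Let $L_k$ be the subspace $y_1=\cdots=y_k=0$, with $L_0=\RR^n$.  For a positive integer $a$, let
\[
  R_{k,a}=\{y\in L_{k-1}\mid y_k\geq 0,\ y_{k+1}=ay_k\}.
\]
This cone has codimension $k$, and its only proper face is $L_{k+1}$.  Let $\cC$ consist of the line $L_{n-1}$, the subspaces $L_k$ with $r_k\geq 1$, and the cones $R_{k,1},\ldots,R_{k,r_k}$ for each $k$ with $r_k\geq 2$.  Condition \eqref{e.condition} says that $\cC$ is closed under taking faces.  Any two members of $\cC$ are nested, except in the cases
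\[
  R_{k,a}\cap L_k=L_{k+1},\qquad R_{k,a}\cap R_{k,b}=L_{k+1}\ \ (a\neq b),\qquad R_{k,a}\cap R_{k+1,b}=L_{k+2}.
\]
So $\cC$ is also closed under intersections.

Let $S_k$ be the union of the members of codimension $k$.  If $r_k=0$, then $S_k$ is empty, and if $r_k=1$, then it is a linear subspace.  If $r_k\geq 2$, then $S_k$ is the product of $L_{k+1}$ with a union of $r_k+2$ rays that span a plane.  A tropical cycle on $S_k$ is constant on each of the corresponding half-spaces, and \eqref{e.relations} imposes two independent conditions on these constants.  In every case, $T_{n-k}(\cC)$ has rank $r_k$, and Theorem~\ref{t.main} provides $X$.

For necessity, there is nothing to prove when $n=3$.  When $n=4$, we must show that $A^2(X)=0$ implies $r_1(X)\leq 1$.  Choose a toric resolution $X'\to X$ with $X'$ projective, and an ample class $\ell$ on $X'$.  The pullback $A^*(X)\to A^*(X')$ is an injective ring homomorphism.  If $A^2(X)=0$, then $A^1(X)_\RR$ is a totally isotropic subspace of $A^1(X')_\RR$ for the form $(\alpha,\alpha')\mapsto\int\alpha\alpha'\ell^{2}$.  By the Hodge index theorem, this form is nondegenerate with exactly one positive eigenvalue, so such a subspace has dimension at most one.
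\end{proof}

\begin{remark}\label{r.more}
For $n\geq 5$, condition \eqref{e.condition} is no longer necessary.  General rational subspaces of dimension at most $(n+1)/2$ meet pairwise in dimension at most one.  Applying Theorem~\ref{t.main} to such subspaces and their intersections, one can prescribe $r_k$ arbitrarily for $(n-1)/2\leq k\leq n-2$, with $r_k=0$ for $1\leq k<(n-1)/2$.  For instance, $(0,r,0)$ occurs in dimension five for every $r$.
\end{remark}

\begin{question}
Is there a complete toric fivefold with $(r_1,r_2,r_3)=(1,2,0)$?
\end{question}

\section{Singular cohomology and $K$-theory}\label{s.cohomology}

In this section, $X=X(\Delta)$ and $Y=X(\Sigma)$ are the varieties of Example~\ref{ex.lens}, and cohomology has rational coefficients.  We will use the fact that the toric variety of a $d$-simplex is a quotient of $\PP^d$ by a finite subgroup of its torus.  We also use line shellings \cite{bm}: the boundary of a polytope is shellable, and the facets visible from a general exterior point can be taken to come first.

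\begin{lemma}\label{l.ball}
Let $\mathcal{B}$ be a shellable simplicial ball of dimension $d$, made up of faces of a polytope, and let $V_{\mathcal{B}}$ be the union of the corresponding orbit closures.  For $i\leq d$, the group $H^i(V_{\mathcal{B}})$ is zero if $i$ is odd, and is spanned by a power of an ample class if $i$ is even.
\end{lemma}

\begin{proof}
Each simplex after the first in a shelling is attached along $r$ of its facets, with $1\leq r\leq d$; the value $r=d+1$ would create a $d$-cycle in $\mathcal{B}$.  The open subset added at this step is a finite quotient of $(\CC^*)^{r-1}\times\CC^{d+1-r}$.  Its compactly supported cohomology vanishes in degrees less than $2d+1-r$, and hence in degrees at most $d$.  It follows that, for $i\leq d$, the group $H^i(V_{\mathcal{B}})$ injects into the cohomology of the toric variety of the first simplex, which is that of $\PP^d$.
\end{proof}

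\begin{lemma}\label{l.Y}
For $0<i<n$, the group $H^i(Y)$ is zero if $i$ is odd, and has dimension at most two if $i$ is even.
\end{lemma}

\begin{proof}
Let $\ell$ be an ample class on $Y$.  The linear form $e$ defines a morphism $f\colon Y\to\PP^1$.  Over $\CC^*$, this is the projection from $V\times\CC^*$, where $V$ is the toric variety of the image of $P$ in $H$.  That image is a simplicial polytope of dimension $n-1$, with boundary complex $K_H$.  Removing the last facet in a shelling of its boundary leaves a ball $\mathcal{B}$ of dimension $n-2$, and $V\setminus V_{\mathcal{B}}$ is isomorphic to $(\CC^*)^{n-2}\times\CC$.  So $H^i(V)$ injects into $H^i(V_{\mathcal{B}})$ for $i<n$.  By Lemma~\ref{l.ball} and the K\"unneth formula, $H^i(V\times\CC^*)$ is one-dimensional for $0\leq i\leq n-2$.

Let $Y_+$ and $Y_-$ be the preimages of the two standard affine charts of $\PP^1$.  Since $f$ is proper, and trivial over $\CC^*$, each has the cohomology of its central fiber.  These fibers are supported on the unions of orbit closures given by the two caps of $P$.  Each cap consists of the facets visible from a distant point in the direction $\pm e$, apart from facets parallel to $e$.  As complexes, the caps are $K_{s_+}$ and $K_{s_-}$, which are exactly the visible parts of the boundary of $\conv\{v_\tau\}$, by Lemma~\ref{l.pull}.  So they are shellable balls of dimension $n-1$, and Lemma~\ref{l.ball} describes $H^i(Y_\pm)$ for $i<n$.

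Consider the Mayer--Vietoris maps
\[
  \rho_i\colon H^i(Y_+)\oplus H^i(Y_-)\to H^i(V\times\CC^*).
\]
For even $i<n$, the source has dimension two, and $\rho_i\neq0$ because $\ell^{i/2}$ is nonzero on $V$.  For odd $i<n$, the source is zero.  Since $\dim H^i(Y)=\dim\ker\rho_i+\dim\operatorname{coker}\rho_{i-1}$, the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.vanish}]
Let $\pi\colon Y\to X$ be the natural morphism.  For $a=1,2$, let $W_a\subset Y$ be the divisor corresponding to the prism
\[
  F(M_a,H)=\conv(M_a)+\eps a[-e,e].
\]
If a simplex $A$ is contained in neither $M_1$ nor $M_2$, then it has an unmarked vertex, so the normal cone of each face $F(A,s)$ belongs to $\Delta$.  Hence $\pi$ maps $Y\setminus(W_1\cup W_2)$ isomorphically onto the complement of $\pi(W_1)\cup\pi(W_2)$.  The maximal cones in the star of $\pi(W_a)$ are the $D_v$, for $v\in M_a$.  So the two images are disjoint, and $\pi(W_a)$ is the toric variety of the simplex $\conv(M_a)$, which is a face of $P^{M_a}$.  We obtain an exact sequence
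\begin{equation}\label{e.les}
  \cdots\to H^i(X)\to H^i(Y)\xrightarrow{\psi_i}\bigoplus_{a=1,2}H^i(W_a)/H^i(\pi(W_a))\to H^{i+1}(X)\to\cdots .
\end{equation}

The varieties $W_a$ and $\pi(W_a)$ have the Betti numbers of $\PP^{n-2}\times\PP^1$ and $\PP^{n-2}$, respectively.  So the target of $\psi_i$ is zero if $i$ is zero or odd.  Suppose $i=2k$, with $0<2k<n$.  Then each summand is one-dimensional.  Choose a face $A$ of $M_a$ of dimension $k-1$, and let $F_a=F(A,H)$.  The homology class of $V_{F_a}$ is nonzero and is killed by $\pi_*$, so $\psi_{2k}$ is identified with evaluation on $[V_{F_1}]$ and $[V_{F_2}]$.

These two classes are linearly independent.  Indeed, the polytopes $P$ and $P+[-e,e]$ both have normal fan $\Sigma$, so they define ample classes $\ell$ and $\ell'$ on $Y$.  Comparing the volumes of corresponding faces gives
\[
  \frac{\int_{V_{F_a}}\ell^k}{\int_{V_{F_a}}(\ell')^k}=\frac{\eps a}{\eps a+1},
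\]
and this ratio is different for $a=1$ and $a=2$.  Thus $\psi_{2k}$ is surjective.  By Lemma~\ref{l.Y}, the map $\psi_i$ is an isomorphism for $0<i<n$, and \eqref{e.les} gives $H^i(X)=0$ in this range.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.K}]
By \cite[Theorem~1.1]{agp}, for the trivial torus, the Chern character of vector bundles extends to an isomorphism of rings
\[
  \ch\colon\opk^\circ(X)_\QQ\to A^*(X)_\QQ .
\]
(That paper works in characteristic zero, and we assume the same for this corollary.)  It takes the classes of rank zero to $A^{n-1}(X)_\QQ\oplus A^n(X)_\QQ$.  The product of two such classes vanishes, since $2n-2>n$.  A vector bundle of rank at most $n-2$ has all of its Chern classes in intermediate degrees, so its Chern character is equal to its rank.  For the last assertion, apply the operator $([\shfE]-e)([\shfF]-f)=0$ to $[\OO_X]$, take Euler characteristics, and use $\chi(\OO_X)=1$.
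\end{proof}

\begin{thebibliography}{FMSS}

\bibitem[AGP]{agp}
D.~Anderson, R.~Gonzales, and S.~Payne, \emph{Equivariant Grothendieck--Riemann--Roch and localization in operational $K$-theory}, with an appendix by G.~Vezzosi, Algebra Number Theory \textbf{15} (2021), 341--385.

\bibitem[AP]{ap}
D.~Anderson and S.~Payne, \emph{Operational $K$-theory}, Doc. Math. \textbf{20} (2015), 357--399.

\bibitem[BE]{be}
A.~Bj\"orner and T.~Ekedahl, \emph{On the shape of Bruhat intervals}, Ann. of Math. (2) \textbf{170} (2009), 799--817.

\bibitem[BM]{bm}
H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem[Ei]{eikelberg}
M.~Eikelberg, \emph{The Picard group of a compact toric variety}, Results Math. \textbf{22} (1992), 509--527.

\bibitem[ES]{es}
G.~Ewald and G.~C. Shephard, \emph{Stellar subdivisions of boundary complexes of convex polytopes}, Math. Ann. \textbf{210} (1974), 7--16.

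\bibitem[FP]{fp}
O.~Fujino and S.~Payne, \emph{Smooth complete toric threefolds with no nontrivial nef line bundles}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{81} (2005), 174--179.

\bibitem[Fu]{fulton-tv}
W.~Fulton, \emph{Introduction to Toric Varieties}, Ann. of Math. Stud. 131, Princeton University Press, 1993.

\bibitem[FMSS]{fmss}
W.~Fulton, R.~MacPherson, F.~Sottile, and B.~Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995), 181--193.

\bibitem[FS]{fs}
W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem[Ha]{hartshorne}
R.~Hartshorne, \emph{Algebraic Geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[KP]{kp}
E.~Katz and S.~Payne, \emph{Piecewise polynomials, Minkowski weights, and localization on toric varieties}, Algebra Number Theory \textbf{2} (2008), 135--155.

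\bibitem[McC]{mcconnell}
M.~McConnell, \emph{The rational homology of toric varieties is not a combinatorial invariant}, Proc. Amer. Math. Soc. \textbf{105} (1989), 986--991.

\bibitem[McM]{mcmullen}
P.~McMullen, \emph{Weights on polytopes}, Discrete Comput. Geom. \textbf{15} (1996), 363--388.

\bibitem[Sc]{schroer}
S.~Schr\"oer, \emph{On non-projective normal surfaces}, Manuscripta Math. \textbf{100} (1999), 317--321.

\bibitem[Sh]{shephard}
G.~C. Shephard, \emph{Decomposable convex polyhedra}, Mathematika \textbf{10} (1963), 89--95.

\bibitem[To]{totaro}
B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma \textbf{2} (2014), e17.

\bibitem[We]{weber}
A.~Weber, \emph{Pure homology of algebraic varieties}, Topology \textbf{43} (2004), 635--644.

\end{thebibliography}

\end{document}
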